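\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}^d}
\newcommand{\II}{\mathcal{I}}
\newcommand{\Mis}{\mathfrak{M}}
\newcommand{\sol}{\mathfrak{S}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\du}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Theorem 1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Vanishing discount by monotonicity]{A monotonicity proof of the vanishing discount\\ theorem for nonlocal Hamilton--Jacobi equations}
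\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Davini and Ishii on the vanishing discount limit for convex Hamilton--Jacobi equations with a L\'evy--It\^o term on the torus. If $u_\lambda$ is the discounted solution and $v$ is a critical solution, then $\max(v-u_\lambda)$ is a monotone function of $\lambda$. This follows from one application of a maximum principle, and it forces any two cluster points of $(u_\lambda)$ to coincide. The convergence proof uses no Lagrangian, measures or duality. The same maximum principle then yields the description of the limit by Mather measures.
\end{abstract}

\maketitle

\section*{Introduction}

We study the limit as $\lambda\to0^+$ of the viscosity solutions of
\begin{equation}\label{El}
\lambda u-\II u+H(x,Du)=c\qquad\text{in }\T. \tag{E$_\lambda$}
\end{equation}
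Here $H$ is a continuous Hamiltonian, convex in the momentum, and $c$ is a constant for which the \emph{critical equation}
\begin{equation}\label{E0}
-\II u+H(x,Du)=c\qquad\text{in }\T \tag{E$_0$}
\end{equation}
is solvable. The nonlocal term is the L\'evy--It\^o operator
\[
\II\varphi(x):=\int_{\R^d}\big(\varphi(x+j(x,z))-\varphi(x)-\1_B(z)\du{j(x,z),D\varphi(x)}\big)\,\nu(dz),
\]
where $B$ is the open unit ball, and $\nu$ and $j$ satisfy conditions {\bf (N)} and {\bf (J1)} of Section~\ref{sec.prelim}. Our purpose is to give a short proof of the following theorem of Davini and Ishii \cite[Theorem~1]{DI}.

\begin{maintheorem}
Let $H\in C(\T\times\R^d)$ be convex in the momentum. Suppose that \eqref{El} has a continuous solution for every $\lambda\in[0,1)$, and that all these solutions are $\kappa$-Lipschitz, with $\kappa$ independent of $\lambda$. Then for $\lambda\in(0,1)$ the continuous solution $u_\lambda$ of \eqref{El} is unique, and $u_\lambda$ converges uniformly on $\T$, as $\lambda\to0^+$, to a solution $u_0$ of \eqref{E0}.
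\end{maintheorem}

We also recover the identification of $u_0$ by Mather measures given in \cite[Theorem~4.9]{DI}; see Theorem~\ref{thm.limit}. The further condition (J2) that \cite{DI} imposes on $j$ is not needed. For superlinear Hamiltonians satisfying the hypotheses of Theorem~1, see \cite[Section~5]{DI}, which builds on the Lipschitz estimates of \cite{BLT}.

The problem goes back to Lions, Papanicolaou and Varadhan \cite{LPV}, who solved the critical equation with $\II=0$ by letting the discount vanish along a subsequence. Convergence of the whole family, for convex and coercive $H$, is due to Davini, Fathi, Iturriaga and Zavidovique \cite{DFIZ}. Ziliotto \cite{Z} showed that it can fail without convexity. Second-order equations were treated by Mitake and Tran \cite{MT} with the adjoint method, and by Ishii, Mitake and Tran \cite{IMT} with a duality method, later recast in terms of the Hahn--Banach theorem by Ishii and Siconolfi \cite{IS}.

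The proof in \cite{DI} belongs to this last line. It replaces $H$ by the dual of a localized Lagrangian, and uses sup-convolutions to show that a certain cone of Lagrangians is convex. It then constructs discounted Mather measures by separation and passes to their weak limits. Recently Ni and Zavidovique \cite[Appendix~A]{NZ} found a short proof for $\II=0$ that dispenses with discounted measures. They build Mather measures from time averages along truncated calibrated curves, a tool specific to the first-order setting. In all these proofs of convergence, two cluster points of $(u_\lambda)$ are compared by means of Mather measures.

We compare them directly. Let $v$ be a critical solution, let $0<\lambda<\alpha<1$, and put $t=\lambda/\alpha$. The maximum principle, applied to $(1-t)v+tu_\alpha$ and $u_\lambda$, gives
\begin{equation}\label{mono}
\max_{\T}(v-u_\lambda)\le\max_{\T}(v-u_\alpha). \tag{M}
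\end{equation}
If $v$ is a cluster point of $(u_\lambda)$, this monotone quantity tends to $0$, so $v$ lies below every other cluster point. By symmetry there is only one.

The only viscosity argument of any length is the proof of the maximum principle, Proposition~\ref{prop.max}. It is the usual comparison proof of \cite{CIL,BI}, run with one variable for each function, and it replaces both the comparison principle and the convexity result of \cite[Propositions~2.4 and~3.2]{DI}. We prove all the facts about viscosity solutions that we use.

We have not found \eqref{mono} in the literature, but it has relatives. In the linear case it follows from the resolvent identity, as in the Abel mean ergodic theorem \cite[Chapter~VIII]{Y}; see Remark~\ref{rem.linear}. Deducing uniqueness of a cluster point from the monotonicity of a distance to it is the classical argument of Fej\'er and Opial \cite{O}. Cannarsa, Gaubert, Mendico and Quincampoix \cite{CGMQ} also obtain uniqueness of a cluster point by comparison and without measures, for the different family $(\lambda u_\lambda)$ in non-ergodic control problems.

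Section~\ref{sec.prelim} fixes the setting and contains two standard lemmas. Section~\ref{sec.max} proves the maximum principle. In Section~\ref{sec.asymptotic} we prove Theorem~1 and then identify the limit.

\section{Preliminaries}\label{sec.prelim}

\subsection{Notation}
Functions on $\T=\R^d/\Z^d$ are identified with periodic functions on $\R^d$, and $|x-y|$ is the flat distance when $x,y\in\T$. Maxima with no specified domain are taken over $\T$. We use the smooth periodic function $\rho(x):=\sum_{l=1}^d\sin^2(\pi x_l)$. It vanishes at $0$, and for $x\in\T$ and $e\in\R^d$ it satisfies
\begin{equation}\label{rho}
\rho(x)\ge4|x|^2,\qquad |D\rho(x)|\le2\pi^2|x|,\qquad
\rho(x+e)-\rho(x)\le\du{D\rho(x),e}+\pi^2|e|^2 .
\end{equation}

\subsection{Nonlocal HJ equations}
Throughout, $\nu$ is a positive Borel measure on $\R^d$ and $j:\T\times\R^d\to\R^d$ is a Borel map, with
\begin{itemize}
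\item[\bf (N)] $\displaystyle\int_{\R^d}1\wedge|z|^2\,\nu(dz)<\infty$;\smallskip
\item[\bf (J1)] $|j(x,z)|\le C_j|z|$ and $|j(x,z)-j(y,z)|\le C_j|x-y|\,|z|$ for some constant $C_j$ and all $x,y\in\T$, $z\in\R^d$.
\end{itemize}
For $u\in C(\T)$, $x\in\T$ and $p,z\in\R^d$, set
\[
\delta[u,x,p](z):=u(x+j(x,z))-u(x)-\1_B(z)\du{j(x,z),p}.
\]
If $\varphi\in C^2(\T)$, then $\delta[\varphi,x,D\varphi(x)](z)$ is continuous in $x$, and by Taylor's formula its modulus is at most a constant times $1\wedge|z|^2$. Its integral $\II\varphi$ is therefore a continuous function, by dominated convergence.

\begin{definition}
Let $G\in C(\T\times\R^d)$ and $u,f\in C(\T)$. We write $-\II u+G(x,Du)\le f$ if
\[
-\II\varphi(x)+G(x,D\varphi(x))\le f(x)
\]
whenever $\varphi\in C^2(\T)$ and $x$ is a global maximum point of $u-\varphi$. The inequality $\ge$ is defined in the same way with minimum points, and equality means that both inequalities hold.
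\end{definition}

With $G=H$ and $f=c-\lambda u$, this is the notion of continuous viscosity solution of \eqref{El} used in \cite{DI}. If $u$ is $\kappa$-Lipschitz, then $|D\varphi(x)|\le\kappa$ at every such maximum or minimum point.

The next two lemmas are well known; compare \cite{BI} and \cite[Theorem~2.1]{DI}. The first allows us to replace the test function by $u$ in the nonlocal term.

\begin{lemma}\label{lem.pointwise}
Let $-\II u+G(x,Du)\le f$. Suppose that $\varphi\in C^2(\T)$ and that $u-\varphi$ has a global maximum at $x$, and put $p=D\varphi(x)$. Then $\delta[u,x,p]\in L^1(\nu)$ and
\[
-\int\delta[u,x,p]\,d\nu+G(x,p)\le f(x).
\]
The same holds with both inequalities reversed and a minimum in place of the maximum.
\end{lemma}

\begin{proof}
We may assume that $h:=\varphi-u\ge0$ and $h(x)=0$. Mollify $(h-1/n)^+$ at a scale on which $h$ oscillates by at most $1/n$. This gives smooth functions $h_n$ with $0\le h_n\le h$ and $h_n\to h$. In particular $h_n(x)=0$ and $Dh_n(x)=0$. Testing at $x$ with $\varphi-h_n$, we get
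\[
-\II\varphi(x)+\int h_n(x+j(x,z))\,\nu(dz)+G(x,p)\le f(x).
\]
By Fatou's lemma, this inequality holds with $h$ in place of $h_n$. The claim follows because $\delta[u,x,p](z)=\delta[\varphi,x,p](z)-h(x+j(x,z))$. For the last assertion, replace $u$, $G(x,p)$, $f$ by $-u$, $-G(x,-p)$, $-f$.
\end{proof}

\begin{lemma}\label{lem.stability}
If $-\II u_n+G(x,Du_n)=f_n$, and $u_n\to u$ and $f_n\to f$ uniformly, then $-\II u+G(x,Du)=f$.
\end{lemma}

\begin{proof}
Let $u-\varphi$ have a maximum at $x$, and put $\varphi_\eps:=\varphi+\eps\rho(\cdot-x)$ for $\eps>0$. Then $x$ is the only maximum point of $u-\varphi_\eps$, so maximum points $x_n$ of $u_n-\varphi_\eps$ tend to $x$. Test $u_n$ with $\varphi_\eps$ at $x_n$. Let $n\to\infty$, using the continuity of $\II\varphi_\eps$, and then let $\eps\to0$. Minimum points are treated in the same way.
\end{proof}

\section{A maximum principle for nonlocal convex HJ equations}\label{sec.max}

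Let $\theta_1,\dots,\theta_n>0$, and let $G,G_1,\dots,G_n\in C(\T\times\R^d)$ satisfy
\begin{equation}\label{jensen}
G\Big(x,\sum_i\theta_ip_i\Big)\le\sum_i\theta_iG_i(x,p_i)\qquad\text{for all }x\in\T,\ p_1,\dots,p_n\in\R^d.
\end{equation}
For Theorem~1 we need only the case in which $n\le2$, $\sum_i\theta_i=1$ and all the Hamiltonians equal $H$. Then \eqref{jensen} is just the convexity of $H$. The general case has the same proof and is used to identify the limit.

\begin{proposition}\label{prop.max}
Let $v_i,f_i,w,g\in C(\T)$ satisfy
\[
-\II v_i+G_i(x,Dv_i)\le f_i\quad(1\le i\le n),\qquad -\II w+G(x,Dw)\ge g.
\]
For each $i$, assume that $v_i$ is Lipschitz or that $G_i$ is uniformly continuous. Then there is a maximum point $\hat x$ of $\sum_i\theta_iv_i-w$ at which
\[
g(\hat x)\le\sum_i\theta_if_i(\hat x).
\]
\end{proposition}

\begin{proof}
For $k\in\N$, let $(x_1,\dots,x_n,y)$ be a maximum point on $(\T)^{n+1}$ of
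\[
\Phi_k(x_1,\dots,x_n,y):=\sum_i\theta_i\big(v_i(x_i)-k\rho(x_i-y)\big)-w(y).
\]
We omit the dependence of this point on $k$. Since $x_i$ maximizes $v_i-k\rho(\cdot-y)$, we have $4k|x_i-y|^2\le v_i(x_i)-v_i(y)$. The right-hand side is bounded, so $|x_i-y|\to0$ as $k\to\infty$. Uniform continuity of $v_i$ then gives
\begin{equation}\label{penalty}
k|x_i-y|^2\to0 .
\end{equation}
Along a subsequence, $y$ and all the $x_i$ tend to one point $\hat x$. This point maximizes $\sum_i\theta_iv_i-w$, because
\[
\max\Big(\sum_i\theta_iv_i-w\Big)\le\max_{(\T)^{n+1}}\Phi_k\le\sum_i\theta_iv_i(x_i)-w(y).
\]

Put $p_i:=kD\rho(x_i-y)$ and $p:=\sum_i\theta_ip_i$. The function $k\rho(\cdot-y)$ tests $v_i$ from above at $x_i$, with gradient $p_i$. The function $-k\sum_i\theta_i\rho(x_i-\cdot)$ tests $w$ from below at $y$, with gradient $p$. Lemma~\ref{lem.pointwise} and \eqref{jensen} give
\begin{equation}\label{main.ineq}
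g(y)-\sum_i\theta_if_i(x_i)\le\sum_i\theta_i\big(G_i(y,p_i)-G_i(x_i,p_i)\big)+\int R_k\,d\nu,
\end{equation}
where $R_k:=\sum_i\theta_i\,\delta[v_i,x_i,p_i]-\delta[w,y,p]$. The sum on the right tends to $0$: for each $i$, either $G_i$ is uniformly continuous, or $v_i$ is Lipschitz and $p_i$ stays bounded. It remains to show that $\limsup_k\int R_k\,d\nu\le0$.

Fix $z$ and put $e_i:=j(x_i,z)-j(y,z)$. The value of $\Phi_k$ does not increase when each $x_i$ is moved to $x_i+j(x_i,z)$ and $y$ is moved to $y+j(y,z)$. Together with \eqref{rho}, this gives
\begin{align*}
R_k(z)&\le\sum_i\theta_i\Big(k\rho(x_i-y+e_i)-k\rho(x_i-y)-\1_B(z)\du{p_i,e_i}\Big)\\
&\le\sum_i\theta_i\Big(\1_{\R^d\setminus B}(z)\du{p_i,e_i}+\pi^2k|e_i|^2\Big).
\end{align*}
Now $|p_i|\le2\pi^2k|x_i-y|$ and $|e_i|\le C_j|x_i-y|\,|z|$, while $|z|\le|z|^2$ outside $B$. By \eqref{penalty}, it follows that $R_k(z)\le\eps_k|z|^2$ for some positive numbers $\eps_k\to0$ independent of $z$. Outside $B$, the definition of $R_k$ also gives
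\[
R_k\le M:=1+2\|w\|_\infty+2\sum_i\theta_i\|v_i\|_\infty .
\]
Hence, as soon as $\eps_k\le M$,
\[
R_k(z)\le M\wedge\eps_k|z|^2\le M(1\wedge|z|^2)\qquad\text{for all }z\in\R^d.
\]
By {\bf (N)} and dominated convergence, the integral of the middle term tends to $0$. We conclude by letting $k\to\infty$ in \eqref{main.ineq}.
\end{proof}

\section{Asymptotic analysis}\label{sec.asymptotic}

We now assume the hypotheses of Theorem~1. Replacing $H$ by $H-c$, we take $c=0$. Continuous solutions of \eqref{E0} are called \emph{critical solutions}. A solution of \eqref{El} is viewed as a solution of
\[
-\II u+H(x,Du)=f\qquad\text{with } f=-\lambda u .
\]

\subsection{Asymptotic convergence}
Uniqueness and boundedness come from Proposition~\ref{prop.max} with $n=1$ and $\theta_1=1$.

\begin{lemma}\label{lem.bounds}
For $\lambda\in(0,1)$, equation \eqref{El} has only one continuous solution $u_\lambda$, and $\|u_\lambda-v\|_\infty\le\|v\|_\infty$ for every critical solution $v$.
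\end{lemma}

\begin{proof}
If $u$ and $w$ solve \eqref{El}, then $-\lambda w\le-\lambda u$ at some maximum point of $u-w$. Thus $u\le w$ everywhere, and $u=w$ by symmetry. Next, $-\lambda u_\lambda\le0$ at some maximum point of $v-u_\lambda$, so $v-u_\lambda\le\|v\|_\infty$. Likewise $0\le-\lambda u_\lambda$ at some maximum point of $u_\lambda-v$, so $u_\lambda-v\le\|v\|_\infty$.
\end{proof}

The case $n=2$ gives the monotonicity \eqref{mono}.

\begin{proposition}\label{prop.mono}
If $v$ is a critical solution and $0<\lambda<\alpha<1$, then
\[
\max(v-u_\lambda)\le\max(v-u_\alpha).
\]
\end{proposition}

\begin{proof}
Put $t:=\lambda/\alpha$ and $W:=(1-t)v+tu_\alpha-u_\lambda$. By Proposition~\ref{prop.max}, there is a maximum point $\hat x$ of $W$ at which
\[
-\lambda u_\lambda(\hat x)\le(1-t)\cdot0-t\alpha u_\alpha(\hat x)=-\lambda u_\alpha(\hat x).
\]
So $u_\alpha(\hat x)\le u_\lambda(\hat x)$, and therefore
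\[
\max W=W(\hat x)\le(1-t)(v-u_\alpha)(\hat x)\le(1-t)\max(v-u_\alpha).
\]
The assertion follows, since $v-u_\lambda=W+t(v-u_\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem~1]
Uniqueness is contained in Lemma~\ref{lem.bounds}. The family $(u_\lambda)$ is equibounded by the same lemma and equi-Lipschitz by hypothesis. By the Arzel\`a--Ascoli theorem, it suffices to show that it has only one cluster point in $C(\T)$ as $\lambda\to0^+$, and that this point solves \eqref{E0}.

Let $v$ and $w$ be cluster points. Since $\lambda u_\lambda\to0$ uniformly, both are critical solutions by Lemma~\ref{lem.stability}. By Proposition~\ref{prop.mono}, $\max(v-u_\lambda)$ has a limit as $\lambda\to0^+$. Along a sequence for which $u_\lambda\to v$, this limit is $0$. Along a sequence for which $u_\lambda\to w$, it is $\max(v-w)$. Hence $v\le w$, and by symmetry $v=w$.
\end{proof}

\begin{remark}\label{rem.linear}
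Suppose that the equation is $\lambda u-Au=f$, where $A$ generates a Markov semigroup, and let $P_\lambda:=\lambda(\lambda-A)^{-1}$. Then $v-u_\lambda=P_\lambda v$, and the resolvent identity reads $P_\lambda=\big(t+(1-t)P_\lambda\big)P_\alpha$. It gives $\max P_\lambda v\le\max P_\alpha v$. Proposition~\ref{prop.mono} shows that this inequality survives when linearity is weakened to convexity.
\end{remark}

\subsection{Mather measures and the limit solution}
The proof of Theorem~1 is complete. We now show that its limit $u_0$ has the description given in \cite{DI}, whose definitions we first recall.

Fix a compact set $Q\subset\R^d$ containing the subdifferential $\partial_pH(x,p)$ for all $x\in\T$ and $|p|\le\kappa$, and let $K:=\T\times Q$. For $\phi\in C(K)$, the Hamiltonian
\[
H_\phi(x,p):=\max_{\xi\in Q}\big(\du{p,\xi}-\phi(x,\xi)\big)
\]
is uniformly continuous. Let $\widetilde H:=\max\{H,|p|^2-k\}$, with $k$ so large that $\widetilde H=H$ for $|p|\le\kappa$, and set
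\[
L(x,\xi):=\max_{p\in\R^d}\big(\du{p,\xi}-\widetilde H(x,p)\big).
\]
Since $\widetilde H$ is continuous and superlinear, $L\in C(K)$. Clearly $H_L\le\widetilde H$. If $|p|\le\kappa$ and $\xi\in\partial_pH(x,p)$, then $\xi\in Q$, and $\widetilde H\ge H$ gives $L(x,\xi)\le\du{p,\xi}-H(x,p)$. Thus $H_L=H$ for $|p|\le\kappa$. Consequently, the functions $u_\lambda$ and the critical solutions also solve their equations with $H_L$ in place of $H$.

Let $\mathcal G$ be the set of all $\phi\in C(K)$ such that $-\II w+H_\phi(x,Dw)\le0$ for some $w\in C(\T)$. Note that $L\in\mathcal G$. A \emph{Mather measure} is a probability measure $\mu$ on $K$ such that
\[
\int_K\phi\,d\mu\ge0\quad\text{for all }\phi\in\mathcal G,\qquad\text{and}\qquad\int_KL\,d\mu=0.
\]
We write $\Mis(L)$ for the set of these measures. Functions of $x$ are regarded as functions on $K$, and $\sol_-$ denotes the set of critical solutions $v$ such that $\int_Kv\,d\mu\le0$ for all $\mu\in\Mis(L)$.

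\begin{theorem}\label{thm.limit}
The set $\Mis(L)$ is nonempty, and every critical solution $v$ satisfies
\begin{equation}\label{formula}
\max_{\mu\in\Mis(L)}\int_Kv\,d\mu=\max(v-u_0).
\end{equation}
In particular, $u_0$ is the largest element of $\sol_-$, and $\max_{\mu\in\Mis(L)}\int_Ku_0\,d\mu=0$.
\end{theorem}

\begin{proof}
Put $m:=\max(v-u_0)$. The equation for $u_\lambda$ shows that $L-\lambda u_\lambda\in\mathcal G$. So every $\mu\in\Mis(L)$ satisfies $\int u_\lambda\,d\mu\le0$. Letting $\lambda\to0^+$ gives $\int u_0\,d\mu\le0$, and hence $\int v\,d\mu\le m$. We must find $\mu\in\Mis(L)$ with $\int v\,d\mu\ge m$.

Let $\mathcal C\subset C(K)$ be the convex cone generated by $\mathcal G$, $-L$ and $v-m$. We claim that no element of $\mathcal C$ is strictly negative on $K$. Suppose that one is. After increasing the coefficient of $v-m$ slightly and rescaling, we have
\begin{equation}\label{negative}
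\sum_{i=1}^na_i\phi_i-bL+v-m\le-\eps\qquad\text{on }K,
\end{equation}
where $n\ge0$, $a_i>0$, $b\ge0$, $\eps>0$ and $\phi_i\in\mathcal G$. Choose $w_i\in C(\T)$ with $-\II w_i+H_{\phi_i}(x,Dw_i)\le0$. For $\lambda\in(0,1)$ with $\lambda b<1$, put $\psi:=L-\lambda(v-m+\eps)$. Then $\psi\ge(1-\lambda b)L+\lambda\sum_ia_i\phi_i$ by \eqref{negative}, so
\[
H_\psi\Big(x,(1-\lambda b)p_0+\lambda\sum_ia_ip_i\Big)\le(1-\lambda b)H_L(x,p_0)+\lambda\sum_ia_iH_{\phi_i}(x,p_i).
\]
This is an instance of \eqref{jensen}. Moreover $H_\psi=H_L+\lambda(v-m+\eps)$, so
\[
-\II u_\lambda+H_\psi(x,Du_\lambda)=\lambda(v-u_\lambda-m+\eps).
\]
Apply Proposition~\ref{prop.max} to the subsolutions $v,w_1,\dots,w_n$ and the supersolution $u_\lambda$. It gives a maximum point $x_\lambda$ of
\[
W_\lambda:=(1-\lambda b)v+\lambda\sum_ia_iw_i-u_\lambda
\]
at which $(v-u_\lambda)(x_\lambda)\le m-\eps$. But $W_\lambda$ and $v-u_\lambda$ both converge uniformly to $v-u_0$, so $(v-u_\lambda)(x_\lambda)\to m$. This contradiction proves the claim.

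The strictly negative functions form an open convex cone in $C(K)$, disjoint from $\mathcal C$. By the Hahn--Banach theorem, there is a nonzero $\mu\in C(K)^*$ that is nonpositive on this cone and nonnegative on $\mathcal C$. The first property makes $\mu$ a positive measure, which we normalize to have mass $1$. The second gives $\int\phi\,d\mu\ge0$ for $\phi\in\mathcal G$, as well as $\int L\,d\mu\le0$ and $\int v\,d\mu\ge m$. Since $L\in\mathcal G$, we have $\mu\in\Mis(L)$, and \eqref{formula} is proved.

By \eqref{formula}, a critical solution $v$ belongs to $\sol_-$ if and only if $v\le u_0$. Taking $v=u_0$ in \eqref{formula} gives the last assertion.
\end{proof}

\end{document}
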